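# A short proof of Spinaci's rigidity theorem for maximal representations of Kähler groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Spinaci's Milnor–Wood inequality and rigidity theorem for representations of Kähler groups that can be deformed to holomorphic ones. One Cauchy–Schwarz inequality identifies the target group. A recursion between degrees of sheaves shows that maximal representations in PU(p,q) are holomorphic. The proof uses no moduli spaces, bounded cohomology, foliations or homogeneous dynamics. For SU(p,q), a small addition removes the deformation hypothesis altogether.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of complex dimension $n$, with fundamental group $\Gamma$ and holomorphic tangent bundle $T$. We assume throughout that
$$\operatorname{Ric}_X\ge-\kappa,\qquad \kappa\ge0 .$$
For a function $h$ on $X$, we write $\int h$ for its **mean value**.

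Let $G$ be a connected semisimple Lie group of noncompact Hermitian type, with Lie algebra $\mathfrak g$ and symmetric space $Y$ of rank $r$. Each irreducible factor of $Y$ is normalised to have minimal holomorphic sectional curvature $-1$. The Toledo invariant of $\rho:\Gamma\to G$ is
$$\tau(\rho)=\frac1{n!}\int_X f^*\omega_Y\wedge\omega^{n-1}=\frac{\operatorname{Vol}X}{n}\int\Lambda f^*\omega_Y ,$$
where $f:\tilde X\to Y$ is any smooth equivariant map. It is a characteristic number, so it does not depend on $f$ and is unchanged when $\rho$ is deformed.

For $p\ge nq$, write $\mathbb C^{p,q}=(\mathbb C^{n,1}\otimes\mathbb C^q)\oplus\mathbb C^{p-nq}$ and define
$$\rho_{\rm std}:\mathrm{SU}(n,1)\to\mathrm{SU}(p,q),\qquad g\mapsto(g\otimes1)\oplus1 .$$
Suppose that $G$ is a quotient of $\mathrm{SU}(p,q)$ by a central subgroup. We call $\rho$ a *trivial deformation of* $\rho_{\rm std}$ if, after conjugating $\rho$ and identifying $\tilde X$ holomorphically or antiholomorphically with the ball $\mathbb B^n$, we have
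$$\rho(\gamma)=\chi(\gamma)\rho_{\rm std}(\gamma).$$
Here $\gamma$ ranges over the preimage in $\mathrm{SU}(n,1)$ of $\Gamma\subset\mathrm{PU}(n,1)$, and $\chi$ is a homomorphism to the centraliser of $\rho_{\rm std}(\mathrm{SU}(n,1))$ in $G$.

**Theorem A** (Spinaci's theorem). *Suppose that $\rho$ can be deformed to a representation admitting a holomorphic or antiholomorphic equivariant map. Then*
$$|\tau(\rho)|\le\tau_{\max}:=\frac{2\kappa}{n+1}\,r\operatorname{Vol}X .$$
*Suppose that equality holds, that $\kappa>0$ and $n\ge2$, and that $G$ is simple and linear. Then $X$ is a ball quotient of holomorphic sectional curvature $-2\kappa/(n+1)$, and one of the following holds:*

*(a) $G$ is $\mathrm{SU}(p,q)$ modulo a central subgroup, $p\ge nq$, and $\rho$ is a trivial deformation of $\rho_{\rm std}$;*

*(b) $n=2$ and $\mathfrak g=\mathfrak e_{6(-14)}$.*

This is the main theorem of [Sp], where $k=-\kappa$, with three necessary corrections to the equality statement.

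- One needs $\kappa>0$, as the trivial representation of the fundamental group of a flat torus shows.
- The hypotheses cannot distinguish $\mathrm{SU}(p,q)$ from its central quotients.
- Case (b) is absent from [Sp], whose proof considers only classical groups, but it does occur [Ha, CM]. The symmetric space of $\mathrm{SU}(4,2)$ embeds holomorphically and isometrically in that of $E_{6(-14)}$, and both have rank two. So $\mathrm{SU}(2,1)\to\mathrm{SU}(4,2)\to E_{6(-14)}$ gives maximal holomorphic representations. The representations in case (b) are described in [CM].

### Previous proofs

Spinaci's proof has four parts:

1. Royden's Schwarz lemma [Ro] and its equality case.
2. A matrix analysis of each classical family, using the Youla normal form and separate Levi form computations for $\mathrm{SO}^*(10)$ and $\mathrm{SO}^*(14)$.
3. An open-and-closed argument in the character variety. This uses continuity of the nonabelian Hodge correspondence and properness of the energy, obtained from Uhlenbeck compactness.
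4. An argument in continuous bounded cohomology to exclude non-reductive representations.

Later work gives a second route. The equality case of Royden's lemma, studied further by Chen–Nie [CN] and Chen–Liu–Nie [CLN], shows that $X$ is a ball quotient. One can then quote the classification of maximal representations of uniform complex hyperbolic lattices. For classical groups this is due to Koziarz–Maubon [KM3], using foliated Higgs bundles and Ratner's theorem. Chaput–Maubon [CM] extended it to all groups, using also Hamlet's classification of tight maps [Ha].

### What is new

We keep the idea of part 1, which on a compact manifold is a short integration. Part 2 is replaced by one Cauchy–Schwarz inequality, which also covers the exceptional groups (Proposition 2). Parts 3 and 4 are replaced by a direct degree estimate and linear algebra (Proposition 4). Its key step is the recursion (9).

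The same recursion proves the following stronger statement.

**Theorem B.** *If $\mathfrak g=\mathfrak{su}(p,q)$, then Theorem A holds for every representation $\rho$, with no deformation hypothesis.*

To my knowledge, for $n\ge2$ such a statement was known for ball quotients [BI, KM3], and in rank at most two for varieties of general type with the canonical polarisation [KM2]. In particular, we obtain a new proof of the $\mathrm{SU}(p,q)$ case of [KM3].

Apart from textbook facts about Kähler geometry and Hermitian symmetric spaces, our only input is the theorem of Corlette and Siu–Sampson recalled in §3.1. Both earlier routes use it too.

Reversing the complex structure of $X$ or of $Y$ changes the sign of $\tau$ and exchanges holomorphic with antiholomorphic maps. So we consider only holomorphic maps and $\tau\ge0$. For $\mathfrak{su}(p,q)$ we take $p\ge q$ and give $Y$ its complex structure as the space of negative $q$-planes in $\mathbb C^{p,q}$.

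## 2. Holomorphic equivariant maps

We recall the curvature of $Y$ [He, Ch. IV and VIII]. At a point of $Y$, let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, and identify $T^{1,0}Y$ with $\mathfrak p^+\subset\mathfrak p_{\mathbb C}$. The metric extends to an invariant bilinear form on $\mathfrak g_{\mathbb C}$, which is positive definite on $i\mathfrak k$. Put $\mu(a)=[a,\bar a]\in i\mathfrak k$ for $a\in\mathfrak p^+$. Then
$$R^Y(a,\bar a,b,\bar b)=-\langle\mu(a),\mu(b)\rangle,\qquad |\mu(a)|^2\ge\frac{|a|^4}{r}.$$
The inequality says that the holomorphic sectional curvature is at most $-1/r$. It holds because every vector is tangent to a totally geodesic product of $r$ discs of curvature $-1$.

**Proposition 1.** *If $\rho$ admits a holomorphic equivariant map $f$, then $0\le\tau(\rho)\le\tau_{\max}$. If $\tau(\rho)=\tau_{\max}>0$, then $f$ is a totally geodesic homothetic embedding whose image has holomorphic sectional curvature $-1/r$, and $X$ has constant holomorphic sectional curvature $-2\kappa/(n+1)$.*

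*Proof.* This is Royden's computation [Ro], integrated over $X$. For a unitary frame $u_1,\dots,u_n$ of $T$, put
$$e=\Lambda f^*\omega_Y=\sum_i|df(u_i)|^2,\qquad P=\sum_i\mu(df(u_i)).$$
Let $\operatorname{Av}$ denote the average over unit vectors $u=\sum z_iu_i$. We have
$$\operatorname{Av}(z_i\bar z_jz_k\bar z_l)=\frac{\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}}{n(n+1)}.$$
Together with the Kähler symmetries of $R^Y$, this gives the first equality in
$$\frac{2|P|^2}{n(n+1)}=\operatorname{Av}|\mu(df(u))|^2\ \ge\ \frac1r\operatorname{Av}|df(u)|^4\ \ge\ \frac1r\Big(\frac en\Big)^2. \tag{1}$$

Write $\Box=i\Lambda\partial\bar\partial$. In a frame diagonalising $\operatorname{Ric}_X$, the Bochner formula for the holomorphic section $\partial f$ (the Chern–Lu formula [Lu]) reads
$$\Box e=|\nabla\partial f|^2+\sum_i\operatorname{Ric}_X(u_i,\bar u_i)\,|df(u_i)|^2+|P|^2 .$$
Integrating and using (1), we get
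$$\kappa\int e\ \ge\ \int|\nabla\partial f|^2+\int|P|^2\ \ge\ \frac{n+1}{2nr}\int e^2\ \ge\ \frac{n+1}{2nr}\Big(\int e\Big)^2 .$$
Thus $0\le\int e\le 2nr\kappa/(n+1)$, which is the required bound.

If $\tau(\rho)=\tau_{\max}>0$, all these inequalities are equalities. So $\nabla\partial f=0$, the function $e$ is the constant $2nr\kappa/(n+1)$, and equality holds throughout (1). Hence $f$ is totally geodesic, $|df(u)|^2=e/n$ for all unit vectors $u$, and the holomorphic sectional curvature along $df(u)$ is $-1/r$. That of $X$ is therefore $-e/(nr)=-2\kappa/(n+1)$. Finally, $f$ is an embedding because $\tilde X$ is complete and the exponential maps of $Y$ are diffeomorphisms. ∎

**Proposition 2.** *Suppose that $\rho$ admits a holomorphic equivariant map, that $\tau(\rho)=\tau_{\max}>0$, that $n\ge2$, and that $\mathfrak g$ is simple. Then either $\mathfrak g=\mathfrak{su}(p,q)$ with $p\ge nq$, or $n=2$ and $\mathfrak g=\mathfrak e_{6(-14)}$.*

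*Proof.* The space $Y$ is Einstein. Write $\operatorname{Ric}_Y=-c/2$ and $N=\dim_{\mathbb C}Y$. For a unitary basis $(v_\alpha)$ of $\mathfrak p^+$, put $Z=\sum_\alpha\mu(v_\alpha)$. Then
$$\langle\mu(a),Z\rangle=-\operatorname{Ric}_Y(a,\bar a)=\frac c2|a|^2,$$
so $\langle P,Z\rangle=ce/2$ and $|Z|^2=cN/2$. Equality in (1) gives $|P|^2=(n+1)e^2/(2nr)$. The inequality $\langle P,Z\rangle^2\le|P|^2|Z|^2$ therefore becomes
$$\frac{N}{rc}\ \ge\ \frac n{n+1}\ \ge\ \frac23 .$$
The result can now be read from Cartan's list. The standard constants below are tabulated, for example, in [KM2, §2].

| $\mathfrak g$ | $N$ | $r$ | $c$ | $N/(rc)$ |
|---|---|---|---|---|
| $\mathfrak{su}(p,q)$, $p\ge q$ | $pq$ | $q$ | $p+q$ | $p/(p+q)$ |
| $\mathfrak{sp}(2m,\mathbb R)$ | $m(m+1)/2$ | $m$ | $m+1$ | $1/2$ |
| $\mathfrak{so}(m,2)$, $m\ge3$ | $m$ | $2$ | $m$ | $1/2$ |
| $\mathfrak{so}^*(2m)$, $m\ge4$ | $m(m-1)/2$ | $\lfloor m/2\rfloor$ | $2m-2$ | $\le5/8$ |
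| $\mathfrak e_{6(-14)}$ | $16$ | $2$ | $12$ | $2/3$ |
| $\mathfrak e_{7(-25)}$ | $27$ | $3$ | $18$ | $1/2$ |

∎

The next step is standard; compare [KM1, §3.1].

**Proposition 3.** *Let $G$ be a central quotient of $\mathrm{SU}(p,q)$. If $\rho$ admits a holomorphic equivariant map $f$ and $\tau(\rho)=\tau_{\max}>0$, then $\rho$ is a trivial deformation of $\rho_{\rm std}$.*

*Proof.* Fix $x\in\tilde X$, and conjugate $\rho$ so that $f(x)$ is the base point $o=0\oplus\mathbb C^q$. The holomorphic sectional curvature along $a\in T^{1,0}_oY=\operatorname{Hom}(\mathbb C^q,\mathbb C^p)$ is
$$-\frac{\operatorname{tr}\big((a^*a)^2\big)}{(\operatorname{tr}a^*a)^2}.$$
It equals $-1/q$ exactly when $a^*a$ is scalar. So Proposition 1 gives $df_x(u)^*df_x(u)=\lambda^2|u|^2\,\mathrm{Id}$ for a constant $\lambda>0$. By polarisation, the map
$$\mathbb C^n\otimes\mathbb C^q\to\mathbb C^p,\qquad u\otimes w\mapsto\lambda^{-1}df_x(u)w$$
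is an isometric embedding. After a further conjugation fixing $o$, it is the standard inclusion.

The image of $f$ now has the same tangent space at $o$ as the image of the $\rho_{\rm std}$-equivariant map $f_0:\mathbb B^n\to Y$ sending a negative line $\ell$ to $\ell\otimes\mathbb C^q$. Both images are complete and totally geodesic, so they coincide. Identify $\tilde X$ with $\mathbb B^n$ by $f_0^{-1}\circ f$.

Then $\chi(\gamma)=\rho(\gamma)\rho_{\rm std}(\gamma)^{-1}$ fixes $f_0(\mathbb B^n)$ pointwise. Hence $\operatorname{Ad}\chi(\gamma)$ is the identity on $T_of_0(\mathbb B^n)\subset\mathfrak p$, which generates the Lie algebra $d\rho_{\rm std}(\mathfrak{su}(n,1))$. So $\chi$ takes values in the centraliser of $\rho_{\rm std}(\mathrm{SU}(n,1))$, and is therefore a homomorphism. ∎

## 3. Maximal representations in PU(p,q) are holomorphic

**Proposition 4.** *Suppose that $\operatorname{Ric}_X=-\kappa<0$. Every representation $\rho:\Gamma\to\mathrm{PU}(p,q)$ satisfies*
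$$\tau(\rho)\le\frac{2\kappa}{n+1}\,q\operatorname{Vol}X .$$
*If equality holds and $n\ge2$, then $\rho$ admits a holomorphic equivariant map.*

### 3.1. Standard background

**Bundles.** The group $\hat\Gamma=\{(\gamma,g)\in\Gamma\times\mathrm{SU}(p,q):\rho(\gamma)=[g]\}$ is a finite central extension of $\Gamma$. It acts on $\tilde X$ and on $\mathbb C^{p,q}$. By a bundle or sheaf on $X$ we shall mean a $\hat\Gamma$-equivariant one on $\tilde X$. Metrics are taken invariant, so all functions integrated below descend to $X$. If $\rho$ lifts to $\mathrm{SU}(p,q)$, this convention can be ignored.

**Degrees.** For a Hermitian holomorphic bundle $H$ with curvature $\Theta_H$, let $K_H=i\Lambda\Theta_H$. For instance, $K_T$ is the Ricci endomorphism. For a coherent sheaf $F$, put $\deg F=\int K_{\det F}$, using any metric on $\det F$. The degree depends only on the real first Chern class and is additive in exact sequences.

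For a coherent subsheaf $F\subset H$, let $\pi_F$ be the orthogonal projection onto $F$, which is defined off a proper analytic subset. The Chern–Weil inequality [Ko, Ch. V, §8] states that
$$\deg F\le\int\operatorname{tr}(\pi_FK_H). \tag{2}$$
Indeed, the inclusion gives a nonzero holomorphic section $s$ of $\bigwedge^{\operatorname{rk}F}H\otimes(\det F)^{-1}$. One integrates the Bochner inequality $\Box\log(|s|^2+\varepsilon)\ge-\langle Ks,s\rangle/(|s|^2+\varepsilon)$ and lets $\varepsilon\to0$.

**The Toledo invariant as a degree.** Let $E$ be the flat bundle with fibre $\mathbb C^{p,q}$. A smooth equivariant map $f$ is the same as a smooth negative subbundle $W\subset E$ of rank $q$. Put $V=W^\perp$. Then $\deg V=-\deg W$, so $f^*T^{1,0}Y=\operatorname{Hom}(W,V)$ has degree $-(p+q)\deg W$. Since $\operatorname{Ric}_Y=-(p+q)/2$,
$$\deg W=\frac12\int\Lambda f^*\omega_Y=\frac{n\,\tau(\rho)}{2\operatorname{Vol}X}. \tag{3}$$
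The inequality of Proposition 4 is thus $(n+1)\deg W\le nq\kappa$.

**The Higgs field** (Corlette [Co], Siu [Siu], Sampson [Sa]; see [Si, §1]). If $\mathbb C^{p,q}$ is a semisimple $\hat\Gamma$-module, then $f$ can be chosen harmonic. Give $E$ the positive definite metric obtained by reversing the sign of the form on $W$. The diagonal part of the flat connection makes $E=V\oplus W$ an orthogonal sum of Hermitian holomorphic bundles. The off-diagonal part is $\theta+\theta^*$, where $\theta$ is a holomorphic $\operatorname{End}E$-valued 1-form exchanging $V$ and $W$. It satisfies
$$\theta_u\theta_v=\theta_v\theta_u\quad(u,v\in T),\qquad K_E=\sum_i[\theta_{u_i}^*,\theta_{u_i}]. \tag{4}$$
The map $f$ is holomorphic if and only if $\theta|_V=0$.

### 3.2. Proof of Proposition 4

In Steps 1–4 we assume that $\rho$ is semisimple and use the Higgs field above.

**Step 1: a normalised degree.** For $j\ge0$ let $E_j=E\otimes T^{\otimes j}$. We let $\theta$ and $K_E$ act on the first factor, so that $K_{E_j}=K_E-j\kappa$. For a coherent subsheaf $F\subset E_j$, put
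$$\delta(F)=\deg F+j\kappa\operatorname{rk}F .$$
By (2),
$$\delta(F)\le\int\operatorname{tr}(\pi_FK_E)\le C\operatorname{rk}F, \tag{5}$$
where $C=\max_X\|K_E\|$ does not depend on $j$.

If $F$ is $\theta$-invariant, then $\theta_u\pi_F=\pi_F\theta_u\pi_F$, and hence
$$\operatorname{tr}(\pi_F[\theta_u^*,\theta_u])=|\pi_F\theta_u\pi_F|^2-|\pi_F\theta_u|^2\le0 .$$
By (4) and (5),
$$\delta(F)\le0\quad\text{for every $\theta$-invariant }F. \tag{6}$$

**Step 2: the recursion.** Call a coherent subsheaf $A\subset W\otimes T^{\otimes j}$ *admissible* if $\theta_u\theta_vA\subset A$ for all local holomorphic vector fields $u,v$. For example, $W$ is admissible. For admissible $A$, the map $\varphi(s\otimes u)=\theta_us$ defines an exact sequence
$$0\to A'\to A\otimes T\xrightarrow{\ \varphi\ }B\to0,$$
with $A'\subset W\otimes T^{\otimes(j+1)}$ and $B\subset V\otimes T^{\otimes j}$. By (4), $\varphi$ commutes with each $\theta_u\theta_v$. So **the kernel $A'$ is again admissible**.

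We have $\theta_uA\subset B$ by definition, and $\theta_uB\subset A$ by admissibility. Thus $A\oplus B$ is $\theta$-invariant, and (6) gives
$$\delta(A)+\delta(B)\le0. \tag{7}$$
The exact sequence gives
$$\operatorname{rk}A'+\operatorname{rk}B=n\operatorname{rk}A,\qquad \deg A'+\deg B=n\deg A-n\kappa\operatorname{rk}A .$$
Since $A'\subset E_{j+1}$ and $B\subset E_j$, it follows that
$$n\,\delta(A)=\delta(A')+\delta(B)+\kappa\operatorname{rk}B. \tag{8}$$
Combining (7) and (8), we obtain
$$\boxed{(n+1)\,\delta(A)\le\delta(A')+\kappa\operatorname{rk}B.} \tag{9}$$

**Step 3: taking the supremum.** Let $M$ be the supremum of $\delta(A)/\operatorname{rk}A$ over all $j\ge0$ and all nonzero admissible $A$. It is finite by (5). By (9),
$$(n+1)\,\delta(A)\le M\operatorname{rk}A'+\kappa\operatorname{rk}B\le n\max(M,\kappa)\operatorname{rk}A .$$
Thus $(n+1)M\le n\max(M,\kappa)$. Since $\kappa>0$, this forces $M<\kappa$.

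Now take $A=W$, so that $A'=\ker(\varphi:W\otimes T\to V)$ and $\operatorname{rk}B=nq-\operatorname{rk}A'$. We get
$$(n+1)\deg W\le nq\kappa-(\kappa-M)\operatorname{rk}A'\le nq\kappa .$$
This proves the inequality.

**Step 4: equality.** If equality holds, then $A'$ has rank zero. It is a subsheaf of a vector bundle, so $A'=0$. Suppose that $n\ge2$. Let $u,v$ be pointwise independent local holomorphic vector fields, and let $s$ be a local holomorphic section of $V$. By (4),
$$\theta_us\otimes v-\theta_vs\otimes u\in A'=0 .$$
So $\theta_us=0$. Hence $\theta|_V=0$, and $f$ is holomorphic.

**Step 5: arbitrary representations.** Let $I\subset\mathbb C^{p,q}$ be maximal among the invariant totally isotropic subspaces, and let $d=\dim I$. The space $I^\perp/I$ has signature $(p-d,q-d)$ and contains no nonzero invariant totally isotropic subspace. Each of its invariant subspaces $S$ therefore satisfies $S\cap S^\perp=0$. So $I^\perp/I$ is semisimple.

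Regard $I$ as a flat subbundle of $E$, and let $W\subset E$ be any smooth negative subbundle of rank $q$. Since $(W+I^\perp)^\perp=W^\perp\cap I=0$, the sequence
$$0\to W\cap I^\perp\to W\to E/I^\perp\to0$$
is exact. The last bundle is flat, so it has degree zero. The first embeds in $I^\perp/I$ as a negative subbundle of rank $q-d$. By (3) and the semisimple case (or trivially, if $d=q$),
$$(n+1)\deg W=(n+1)\deg(W\cap I^\perp)\le n(q-d)\kappa .$$
This proves the inequality for $\rho$. Equality forces $d=0$, so $\rho$ is then semisimple and Step 4 applies. ∎

*Credit.* The invariant subsheaf $W\oplus\varphi(W\otimes T)$ is the usual tool on curves [BGG] and in low rank [KM1, KM2]. Step 4 is an observation of Koziarz and Maubon [KM2], also used in [Sp]. The new point is to treat the kernel $A'$ as another object of the same kind and take a supremum over all $j$. The passage from $A\otimes T\to B$ to its kernel is modelled on the reflection functors of [BGP].

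## 4. Proof of Theorem A

Let $\rho_0$ be a deformation of $\rho$ with a holomorphic equivariant map. Since $\tau(\rho)=\tau(\rho_0)$, Proposition 1 gives the inequality.

Now assume the hypotheses of the equality statement. By Proposition 1 applied to $\rho_0$, the manifold $X$ has constant holomorphic sectional curvature $-2\kappa/(n+1)$. So it is a ball quotient, and $\operatorname{Ric}_X=-\kappa$. By Proposition 2, either (b) holds or $\mathfrak g=\mathfrak{su}(p,q)$ with $p\ge nq$.

In the latter case, the connected linear group $G$ is a central quotient of $\mathrm{SU}(p,q)$, because $\mathrm{SL}(p+q,\mathbb C)$ is simply connected. Proposition 4, applied to the image of $\rho$ in $\mathrm{PU}(p,q)$, shows that $\rho$ itself admits a holomorphic equivariant map. Proposition 3 then gives (a). ∎

## 5. Removing the deformation hypothesis

This section proves Theorem B and is not needed for Theorem A.

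It suffices to prove Proposition 4 under the weaker assumption $\operatorname{Ric}_X\ge-\kappa$, with $\kappa>0$. The inequality for $\kappa=0$ then follows by letting $\kappa\to0$. In the equality case $\rho$ has a holomorphic equivariant map, so Theorem A applies.

Only the definition of $\delta$ has to change. Write $K_{E_j}=K_E+R_j$, where $R_j=1\otimes K_{T^{\otimes j}}$. For $t\ge0$, consider the metrics $|y|_t=|\exp(tR_j)y|$ on $E_j$ and the induced metrics on exterior powers. For a subspace $F$ of a fibre of $E_j$, choose $0\ne\xi\in\det F$ and put
$$w(F)=\lim_{t\to\infty}\frac1t\log|\xi|_t .$$
This is the largest eigenvalue occurring in $\xi$ for the action of $R_j$ as a derivation. Hence $w(F)\ge\operatorname{tr}(\pi_FR_j)$.

For a coherent subsheaf $F\subset E_j$, the function $w(F)$ is defined almost everywhere and is bounded and measurable. Set
$$\delta(F)=\deg F-\int w(F).$$
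Then $\delta(W)=\deg W$, and (5) and (6) follow from (2) as before. The bundles $W\otimes T^{\otimes j}$ and $V\otimes T^{\otimes j}$ are orthogonal for every $t$. So $w(A\oplus B)=w(A)+w(B)$, and (7) holds.

It remains to prove (8) with "$\le$" in place of "$=$". Since $\exp(tR_{j+1})=\exp(tR_j)\otimes\exp(tK_T)$, we have
$$w(A\otimes T)=n\,w(A)+\operatorname{rk}A\cdot\operatorname{tr}K_T .$$
Therefore $\delta(A\otimes T)=n\,\delta(A)$.

Next, $\varphi$ intertwines $\exp(tR_j)\otimes1$ with $\exp(tR_j)$, and $K_T\ge-\kappa$. So
$$|\varphi(y)|_t\le C'\exp(\kappa t)\,|y|_t,$$
with $C'$ independent of $t$. Work at a generic point, and let $b=\operatorname{rk}B$. Choose $0\ne\xi'\in\det A'$, and choose $y_1,\dots,y_b\in A\otimes T$ mapping to a basis of $B$. Then
$$|\xi'|_t\,|\varphi y_1\wedge\dots\wedge\varphi y_b|_t\le\big(C'\exp(\kappa t)\big)^b\,|\xi'\wedge y_1\wedge\dots\wedge y_b|_t .$$
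To see this, replace each $y_i$ by its component orthogonal to $A'$ for $|\cdot|_t$, which changes neither side. Taking growth rates gives
$$w(A')+w(B)\le w(A\otimes T)+\kappa b .$$
By additivity of the degree,
$$n\,\delta(A)=\delta(A\otimes T)\le\delta(A')+\delta(B)+\kappa\operatorname{rk}B .$$
Thus (9) holds, and Steps 3–5 apply unchanged. This proves Theorem B. ∎
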